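# Weyl metrizability in all dimensions: CR hypersurfaces, a finite criterion, and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhmali characterized Weyl metrizable projective structures on 3-manifolds by CR submanifolds of a twistor space whose Chern–Moser quartic has a fourfold root. We extend the characterization to every dimension $n\ge3$ and every signature, and weaken its hypothesis when $n=3$. For submanifolds with compact fibres and $n\ge4$, a single intrinsic condition suffices: the existence of a CR contact structure. We then reduce local Weyl metrizability to linear algebra, prove that a Weyl connection is locally projectively equivalent to a Levi-Civita connection only if it is closed, and give sharp bounds on the non-uniqueness of the conformal structure.

## 1. Introduction

All data are smooth, and $M$ is a connected manifold of dimension $n\ge3$ with a projective structure $[\nabla]$. We identify the conformal structures $[g]$ and $[-g]$. Call $[g]$ *compatible* if some $D\in[\nabla]$ satisfies $Dg=\beta\otimes g$ for a 1-form $\beta$. Then $D$ is a *Weyl connection* and $[\nabla]$ is *Weyl metrizable*. The *Faraday form* of $D$ is $f=d\beta$. The connection is *closed* if $f=0$, that is, if it is locally the Levi-Civita connection of a metric in $[g]$.

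### 1.1. Previous results

On surfaces, Mettler [Me1] identified compatible Riemannian conformal structures with holomorphic sections of a twistor bundle and deduced that they always exist locally.

For $n=3$, the best result I know is Makhmali's [Ma, Theorem 4.7]. Compatible conformal structures correspond to the Levi nondegenerate 5-dimensional CR submanifolds of a 7-dimensional twistor space that

- are transverse to the Levi kernel,
- satisfy a non-integrability condition, and
- have a Chern–Moser quartic that vanishes or has a root of multiplicity four.

He also proves, for all $n\ge3$, that a projectively flat Weyl connection is conformally flat [Ma, Theorem 5.2]; compare [GNS, Lemma 4.7].

In general dimension there are tests for whether a *given* $[g]$ is compatible; see Matveev–Scholz [MS] and Mettler [Me2]. I know of no earlier CR characterization for $n\ge4$, and of no finite criterion for the existence of $[g]$ for any $n\ge3$. Dunajski and Eastwood [DE] leave open which Weyl metrizable structures are metrizable; they treat 3-dimensional Einstein–Weyl structures.

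### 1.2. The CR characterization

Let
$$\pi\colon Z=\mathbb P(T_{\mathbb C}M)\setminus\mathbb P(TM)\to M .$$
In coordinates $(x^i,v^i)$ on $T_{\mathbb C}M$, write
$$X^h=X^i\big(\partial_{x^i}-\Gamma^k_{ij}v^j\partial_{v^k}\big)$$
for a complex vector $X$. The spray $\xi=v^h$ and the fields $\partial_{\bar v^k}$ define a CR structure $T^{0,1}Z$ of rank $n$ (§3). For $n=3$ this is Makhmali's twistor space. The description by the spray follows LeBrun–Mason [LM], who treat $n=2$.

A *complex hypersurface* is a submanifold $N\subset Z$ of real codimension two such that $\pi|_N$ is a submersion and $T^{0,1}N=T_{\mathbb C}N\cap T^{0,1}Z$ has rank $n-1$. A nowhere zero complex 1-form $\theta$ on $N$ is *CR* if
$$\theta(Y)=0,\qquad \iota_Yd\theta\in\mathbb C\theta\qquad\text{for all }Y\in T^{0,1}N .$$
This depends only on the line spanned by $\theta$. A *CR contact structure* is a line subbundle of $T^*_{\mathbb C}N$ locally spanned by CR forms with $\theta\wedge(d\theta)^{n-2}\ne0$. The use of such structures in conformal geometry goes back to LeBrun [L].

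Locally $N=\{G(x,v)=0\}$, where $G$ is holomorphic and homogeneous of degree two in $v$, and the covector $p=\partial G/\partial v$ is nonzero. The *tautological form* $\theta_N=p_i\,dx^i$ is defined on $N$ up to scale.

We will see that $N$ is transverse to the Levi kernel exactly when $p(\bar v)\neq0$. In that case $E=T_xM\cap\ker p$ has real dimension $n-2$, and
$$h=\frac1{p(\bar v)}\,\frac{\partial^2G}{\partial v\,\partial v}\Big|_E$$
is a complex-valued symmetric form on $E$. It is the normalized second fundamental form of the fibre $N_x$. It does not depend on $G$, and it is multiplied by $|c|^{-2}$ under $v\mapsto cv$.

For a nondegenerate real or complex symmetric form $g$, put $Q_g=\{[v]\in Z: g(v,v)=0\}$. For real $g$, let $N_g\subset Q_g$ be the open set where $g(v,\bar v)\ne0$. Such bundles of null directions are the twistor CR manifolds of LeBrun [L] and Rossi [R].

**Theorem A (all dimensions and signatures).** If $[g]$ is compatible, then $N=N_g$ is a complex hypersurface transverse to the Levi kernel, and

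1. $h$ is real and nondegenerate;
2. $\theta_N$ is CR.

Conversely, let $N$ be a complex hypersurface with connected fibres that is transverse to the Levi kernel and satisfies these two conditions. Then $N$ is open in $N_g$ for a unique compatible $[g]$ on $\pi(N)$. If $h$ has signature $(r,s)$, then $g$ has signature $(r+2,s)$.

For $n=3$ it follows that Makhmali's multiplicity four can be lowered to three, and not to two (Corollary 5). With compact fibres, the hypotheses on the Levi kernel and on $h$ can be dropped.

**Theorem B (compact fibres).** Call a complex hypersurface *admissible* if it maps properly onto $M$ and admits a CR contact structure. When $n=3$, require also that the contact forms vanish on the fibres.

1. The map $[g]\mapsto Q_g$ is a bijection from compatible Riemannian conformal structures to conjugation-invariant admissible hypersurfaces.
2. A compatible Riemannian conformal structure exists near $x$ if and only if an admissible hypersurface, conjugation-invariant or not, exists over a neighbourhood of $x$.

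### 1.3. Existence and uniqueness

The next two theorems determine when these hypersurfaces exist and how many there are. Let $W$ be the projective Weyl tensor. Let $\Sigma_x$ be the set of $F\in\Lambda^2T_x^*M$ for which some nonzero $\sigma\in S^2T_xM$ satisfies
$$2\,\sigma\big(p\circ W(X,Y),\,p\big)+F(X,Y)\,\sigma(p,p)=0\qquad\text{whenever } p(X)=p(Y)=0. \tag{1}$$
Put $\mathcal V=S^2TM\oplus TM\oplus\mathbb R$, a bundle of rank $m=(n+1)(n+2)/2$.

**Theorem C (finite criterion).**

1. Every $\Sigma_x$ is finite, and the Faraday form of a Weyl connection in $[\nabla]$ is a section of $(n+1)\Sigma$.
2. Near each point $x$ of a dense open set, $\Sigma$ is a finite disjoint union of smooth sections. Each closed section $F$ determines a subspace $\mathcal K^F_x\subset\mathcal V_x$, computed in §5 by finitely many differentiations and linear algebra. Germs at $x$ of compatible conformal structures correspond bijectively, through $g_x=\sigma^{-1}$, to
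$$\bigsqcup_F\ \{[\sigma,\mu,\rho]\in\mathbb P(\mathcal K_x^F):\det\sigma\ne0\}.$$
3. All Riemannian Weyl connections in $[\nabla]$ have the same Faraday form. If one exists and $M$ is simply connected, the compatible Riemannian conformal structures correspond to the rays of positive definite elements in the solution space $\mathcal S$ of one linear equation, and $\dim\mathcal S\le m$.

**Theorem D (rigidity).**

1. If two Weyl connections, of any signatures, are projectively equivalent and one is closed, then so is the other. Thus the projective class of a Weyl connection is locally metrizable if and only if the connection is closed.
2. In Theorem C(3), suppose the Faraday form is not identically zero. Then $\dim\mathcal S\le2$ if $n\ne4$, and $\dim\mathcal S\le4$ if $n=4$. The bound is attained in every dimension.

Theorem D(1) answers the local question of Dunajski and Eastwood in all dimensions $n\geq 3$. It also contains [Ma, Theorem 5.2]: a projectively flat Weyl connection must be closed, so Beltrami's classical theorem applies to it.

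## 2. The compatibility equation

Fix a representative $\nabla$ that preserves a volume density. Write $X\odot\mu=X\otimes\mu+\mu\otimes X$. The following lemma is a complex version of the light cone criterion of [MS].

**Lemma 1.** For a real or complex nondegenerate symmetric form $g$ with inverse $\sigma$, the following are equivalent.

(a) $(\nabla_Xg)(v,v)=0$ for all complex $v,X$ with $g(v,v)=g(v,X)=0$.

(b) There are a 1-form $\alpha$ and a vector field $\mu$ with
$$\nabla_X\sigma+\alpha(X)\sigma=X\odot\mu . \tag{2}$$

The pair $(\alpha,\mu)$ is unique. For real $g$, these conditions are equivalent to compatibility, and $f=(n+1)\,d\alpha$.

*Proof.* Equation (2) says $\nabla_Xg=\alpha(X)g-X^\flat\odot\mu^\flat$, which implies (a).

Assume (a). For null $v\ne0$ we have $(\nabla_Xg)(v,v)=c(v)g(v,X)$ for all $X$. Here $c$ is a holomorphic section of $\mathcal O(1)$ on the null quadric, so it is the restriction of a linear form. The quadratic form $(\nabla_Xg)(v,v)-c(v)g(v,X)$ in $v$ vanishes on the quadric. It therefore equals $\alpha(X)g(v,v)$, with $\alpha$ linear. This gives (2) pointwise.

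If $\alpha(X)\sigma=X\odot\mu$ for all $X$, comparing ranks gives $\alpha=0$ and then $\mu=0$. Hence $(\alpha,\mu)$ is unique, smooth, and real when $g$ is real.

For $D_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X$ and any section $\tau$ of $S^2TM$,
$$D_X\tau=\nabla_X\tau+2\Upsilon(X)\tau+X\odot\tau(\Upsilon). \tag{3}$$
So $Dg=\beta\otimes g$ is equivalent to (2) with $\mu=-\sigma(\Upsilon)$ and $\alpha=\beta+2\Upsilon$. Contracting (2) with $g$ gives $d\log|\det\sigma|+n\alpha=-2\Upsilon$. Thus $\beta=(n+1)\alpha+d\log|\det\sigma|$. ∎

Replacing $\sigma$ by $e^\phi\sigma$ replaces $\alpha$ by $\alpha-d\phi$.

**Lemma 2.** A real or complex solution of (2) satisfies (1) with $F=d\alpha$. If $\sigma_x$ is nondegenerate and diagonal in a real basis $(e_i)$, with dual basis $(e^i)$, then for distinct $i,j,k$,
$$F(e_j,e_k)=-2\,e^i\big(W(e_j,e_k)e_i\big)\qquad\text{(no sum).} \tag{4}$$

*Proof.* Put $\tilde\nabla=\nabla+\alpha$, and let $R$ be the curvature of $\nabla$. Differentiating (2) gives
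$$R(X,Y)\cdot\sigma+F(X,Y)\sigma=Y\odot\tilde\nabla_X\mu-X\odot\tilde\nabla_Y\mu. \tag{5}$$
Evaluate on $(p,p)$ with $p(X)=p(Y)=0$. The right side vanishes. Since $\nabla$ preserves a density, $R(X,Y)-W(X,Y)$ takes values in the span of $X,Y$. This proves (1). Taking $p=e^i$ gives (4). ∎

## 3. Proof of Theorem A

### 3.1. The CR structure

The fields $\xi$, $\epsilon=v^k\partial_{v^k}$ and $\partial_{\bar v^k}$ span an involutive $\mathbb C^*$-invariant distribution, because $[\partial_{\bar v^k},\xi]=0$ and $[\epsilon,\xi]=\xi$. A projective change of $\nabla$ adds a multiple of $\epsilon$ to $\xi$. The distribution therefore descends to an involutive bundle $T^{0,1}Z$ depending only on $[\nabla]$. It meets its conjugate trivially because $v\wedge\bar v\ne0$.

The Levi form takes values in $T_{\mathbb C}M/\langle v,\bar v\rangle$. Modulo vertical fields, $[w^k\partial_{v^k},\xi]\equiv w$ and $[\bar\xi,\xi]\equiv0$. So the Levi kernel in $T^{1,0}Z$ is spanned by $\bar v^k\partial_{v^k}$.

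If $N$ is a complex hypersurface, the vertical part of $T^{0,1}N$ has rank at least $n-2$. Since $\dim_{\mathbb R}N_x=2n-4$, the fibres are complex submanifolds. Writing them as graphs in affine coordinates and homogenizing gives a defining function $G$ as in §1.2.

For any such $G$, one can add an antiholomorphic vertical vector to $\xi$ so that the sum annihilates $\bar G$. Hence $\{G=0\}$ is a complex hypersurface if and only if $\xi G=0$ along it. It is transverse to the Levi kernel if and only if $p(\bar v)\ne0$.

### 3.2. The two conditions

**Lemma 3.** On a complex hypersurface, $\theta_N$ is CR if and only if $X^hG=0$ along $G=0$ for all $X\in\ker p$.

*Proof.* Work on the cone $G=0$, over a point $x$ at which $\Gamma^k_{ij}=0$. Subscripts denote $v$-derivatives, and subscripts after a comma denote $x$-derivatives. Put $\theta=G_i\,dx^i$.

Antiholomorphic vertical vectors annihilate $\theta$ and $d\theta$, and $\theta(\xi)=2G=0$. It remains to compute $\iota_\xi d\theta$. Euler's identity and $dG=0$ give
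$$\iota_\xi d\theta=v^jG_{i,j}\,dx^i-2G_{,i}\,dx^i-G_j\,dv^j=(v^jG_{i,j}-G_{,i})\,dx^i .$$
Since $\xi G$ vanishes where $G$ does, $v^jG_{,j}=bG$ over $x$ for a holomorphic function $b$. Differentiating in $v^i$ gives $G_{,i}+v^jG_{i,j}=bG_i$ on the cone. Therefore
$$\iota_\xi d\theta=b\,\theta-2G_{,i}\,dx^i .$$
This is a multiple of $\theta$ exactly when $G_{,i}X^i=0$ for all $X\in\ker p$. ∎

For $G=g(v,v)$ we have $X^hG=(\nabla_Xg)(v,v)$, and $v\in\ker p$. Lemmas 1 and 3 give:

> $(\ast)$ $Q_g$ is a complex hypersurface with CR tautological form if and only if $g^{-1}$ satisfies (2).

It suffices to have these properties on an open subset of $Q_g$ meeting every fibre, because condition (a) of Lemma 1 is holomorphic in $v$ and the null quadric is connected.

**Lemma 4.** Suppose a fibre $N_x$ is connected, $p(\bar v)\neq 0$ on it, and $h$ is real. Define a real symmetric form $g=g_v$ on $T_xM$ by
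$$g(v,\cdot)=\lambda p,\quad\text{where }\lambda=1/p(\bar v),\qquad g|_E=h .$$
Then $g_v$ is independent of $[v]\in N_x$ up to a positive factor.

*Proof.* We have $T_xM\otimes\mathbb C=\mathbb Cv\oplus\mathbb C\bar v\oplus E_{\mathbb C}$. The first condition means $g(v,v)=0$, $g(v,\bar v)=1$ and $E\perp v$, so $g$ is well defined and real. By Euler's identity, $g=\lambda(G_{ij})$ on $\ker p=\mathbb Cv\oplus E_{\mathbb C}$.

Parametrize the cone over $N_x$ holomorphically by $v(z^1,\dots,z^{n-1})$. The derivatives $v_i$ span $\ker p$. Differentiating $G(v(z))=0$ twice gives
$$g(v_i,v_j)=-\lambda\,p(v_{ij})=-g(v,v_{ij}). \tag{6}$$

Fix $k$ and put $B=\partial_{\bar z^k}g-\lambda^{-1}(\partial_{\bar z^k}\lambda)g$. Both $v$ and $p$ are holomorphic in $z$. Applying $\partial_{\bar z^k}$ to $g(v,\cdot)=\lambda p$ and to the first equality in (6) therefore yields
$$B(v,\cdot)=0,\qquad B|_{\ker p\times\ker p}=0 .$$
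Applying $\partial_{z^k}$ to $g(v,v_j)=0$ and using (6) yields $(\partial_{z^k}g)(v,v_j)=0$. Since $g$ is real, conjugation gives $B(\bar v,\bar v_j)=0$.

The vectors $\bar v_j$ and $v$ span the whole space, so $B(\bar v,\cdot)=0$. The space is also $\ker p\oplus\mathbb C\bar v$, so $B=0$. By conjugation, all first derivatives of $g$ are multiples of $g$. ∎

*Proof of Theorem A.* Let $[g]$ be compatible. By $(\ast)$, $N_g$ is a complex hypersurface with CR tautological form. On it $p(\bar v)=2g(v,\bar v)\ne0$, and $h=g|_E/g(v,\bar v)$ is real and nondegenerate.

Conversely, Lemma 4 gives a real conformal structure of signature $(r+2,s)$ with $N$ open in $N_g$. It is smooth, as one sees by evaluating $g_v$ along a local section of $N$. It is unique because an open piece of a smooth quadric determines the quadric. It is compatible by $(\ast)$. ∎

**The two conditions are independent.** On flat $\mathbb R^n$, take a constant nondegenerate complex $g$ that is not a multiple of a real form. Then $Q_g$ satisfies the second condition but not the first. Next take
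$$g=\sum_i(dx^i)^2+(dx^3+x^1dx^2-x^2dx^1)^2 . \tag{7}$$
Here $\xi\big(g(v,v)\big)=0$, so $N_g$ is a complex hypersurface satisfying the first condition. At the origin, $v=i\sqrt2\,e_1+e_3$ and $X=e_2$ violate Lemma 1(a), so the second condition fails.

### 3.3. Dimension three

**Corollary 5.** In [Ma, Theorem 4.7], it suffices that the quartic vanish to order at least three at the root corresponding to the fibres of $N\to M$. Order two does not suffice.

*Proof.* In the notation of [Ma], let $(e_0,e_1,e_2)$ be dual to $(\tau^0,\tau^1,\tau^2)$ and put $v=e_1+ie_2$. The CR structure there is defined by $\tau^0$, $\zeta^1=\tau^1+i\tau^2$, $\zeta^2=\tau^0(\nabla v)$ and $\zeta^3=\zeta^1(\nabla v)$. These forms annihilate $T^{0,1}Z$. (The real part of $\zeta^3$ is printed there with the opposite sign; integrability requires the sign used here.)

We quote the following from the proofs of [Ma, Proposition 4.4 and Theorem 4.7].

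- In an adapted frame on $N$, $\zeta^3=a_0\tau^0$, and $\zeta^1(\nabla e_0)\equiv Y_2\zeta^2$ modulo $\tau^0,\tau^1,\tau^2$.
- The non-integrability condition says that $Y_2$ is real and nonzero.
- The first three coefficients of the quartic at the fibre root are $C_0=0$, $C_1=\operatorname{Im}Y_2$ and $C_2=\frac43\operatorname{Im}Y_1$.
- The structure functions satisfy
$$\partial_{\bar\zeta^1}\operatorname{Im}Y_2-\partial_{\bar\zeta^2}\operatorname{Im}Y_1=-\tfrac34iY_0,\qquad \partial_{\bar\zeta^2}Y_0=a_0Y_2 .$$

The first item gives $p=\zeta^1$ up to scale and $h(e_0,e_0)=-Y_2/2$. By Lemma 3 it also shows that $\theta_N$ is CR exactly when $a_0=0$. Thus the non-integrability condition is the first condition of Theorem A. If also $C_2=0$, the last item gives $Y_0=0$ and then $a_0=0$, so Theorem A applies.

Example (7) has $Y_2$ real and nonzero, hence $C_0=C_1=0$, but it is not compatible. ∎

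Theorems A–D do not use these quoted formulas.

## 4. Proof of Theorem B

We first show that the admissible hypersurfaces are exactly those given, locally over $M$, as $Q_g$ for a complex $g$ with no real null vectors whose inverse satisfies (2).

Such a $Q_g$ is proper over $M$, and its tautological form is CR by $(\ast)$ and vanishes on the fibres. In $\ker\theta_N/T^{0,1}N$, the vertical subspace is $d\theta_N$-isotropic. This subspace and the quotient by it are both isomorphic to $v^\perp/v$, and $d\theta_N$ pairs them by a nonzero multiple of $g$. So $\theta_N$ is contact and $Q_g$ is admissible.

Conversely, let $N$ be admissible, with contact line bundle $\Lambda\subset T^*_{\mathbb C}N$. By Chow's theorem, $N_x$ is a smooth algebraic hypersurface of some degree $d$ in $\mathbb{CP}^{n-1}$. Every hyperplane contains real points, so $d\ge2$. Let $H$ be the hyperplane class.

**Step 1: a Chern class identity.** The bundle $T'=T_{\mathbb C}N/T^{0,1}N$ has rank $2n-3$. On $N_x$ it fits into an exact sequence
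$$0\to T^{1,0}N_x\to T'\to\mathbb C^n/\mathcal O(-1)\to0 .$$
So $c_1(T')=(n+1-d)H$. For a local section $\theta$ of $\Lambda$, the form $\theta\wedge(d\theta)^{n-2}$ is annihilated by $T^{0,1}N$. It defines an isomorphism $\Lambda^{\otimes(n-1)}\cong\det(T')^*$. Hence, on $N_x$,
$$(n-1)\,c_1(\Lambda)=-(n+1-d)H . \tag{8}$$

**Step 2: $\theta$ vanishes on the fibres.** For $n=3$ this is assumed, so let $n\ge4$. Lie differentiation along $T^{0,1}N$ preserves $\Lambda$ and is a flat partial connection. It makes $\Lambda|_{N_x}$ a holomorphic line bundle, and pullback of forms is a holomorphic map $\Lambda|_{N_x}\to\Omega^1_{N_x}$.

Since $\dim_{\mathbb C} N_x\ge2$, we have $H^1(N_x,\mathcal O(j))=0$ for all $j$. By the Lefschetz theorem, $N_x$ is simply connected and $H$ takes the value $1$ on some integral homology class. So (8) implies $\Lambda|_{N_x}\cong\mathcal O(-k)$, where $k=(n+1-d)/(n-1)$ is an integer and $k\le1$.

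The pullback map is therefore a section of $\Omega^1_{N_x}(k)$. By the conormal sequence and $H^1(N_x,\mathcal O(k-d))=0$, it lifts to a section of $\Omega^1_{\mathbb{CP}^{n-1}}(k)|_{N_x}$. By the Euler sequence, such sections form the kernel of
$$(\mathbb C^n)^*\otimes H^0(N_x,\mathcal O(k-1))\to H^0(N_x,\mathcal O(k)).$$
This kernel is zero for $k<1$. It is zero for $k=1$ because $N_x$ lies in no hyperplane.

**Step 3: the fibres are quadrics.** By Step 2, $\theta=q_i\,dx^i$, and $q(v)=0$. Work on the cone over $N$. Let $w$ be a holomorphic vertical tangent vector, and let $Y$ lift a vector of $T^{0,1}N$ that projects to $v$. Then
$$0=d\theta(w,Y)=(wq)(v)=-q(w).$$
So $q$ annihilates $\ker p$, and $\Lambda$ is spanned by $\theta_N$.

The covector $p$ is given by polynomials of degree $d-1$, so $\Lambda|_{N_x}=\mathcal O(1-d)$. Now (8) reads $(n-1)(d-1)=n+1-d$, which gives $d=2$.

Thus $N_x$ is the null quadric of a nondegenerate complex form $g_x$ with no real null vectors. Locally, $[g_x]$ is determined by linear equations of constant rank, namely vanishing on finitely many smooth sections of $N$. So $g$ can be chosen smooth, and $\sigma=g^{-1}$ satisfies (2) by $(\ast)$.

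This proves the description of admissible hypersurfaces. The hypersurface $Q_g$ is conjugation-invariant exactly when $g$ is a multiple of a real form, which must then be definite. This proves B(1) and the "only if" part of B(2).

**Step 4: a complex solution gives a real one.** The Finsler–Calabi theorem [C] states that two real quadratic forms in $n\ge3$ variables with no common nontrivial zero have a positive definite linear combination. Apply it to $\operatorname{Re}g$ and $\operatorname{Im}g$. At every point, $g$ and hence $\sigma$ is diagonal in a real basis. By (4), $d\alpha$ is real.

Fix $x$ and multiply $g$ by a complex constant so that $\operatorname{Re}g_x>0$. The diagonal form shows that $\operatorname{Re}\sigma_x>0$. Near $x$, write $\operatorname{Im}\alpha=d\phi$ with $\phi(x)=0$. Then $e^{i\phi}\sigma$ solves (2) with the real 1-form $\operatorname{Re}\alpha$. Its real part is therefore a solution too, and it is positive definite near $x$. Lemma 1 completes the proof. ∎

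## 5. Proof of Theorem C

**Part (1).** The argument is the usual one for cofactors of Darboux polynomials. Allow $F$ and $\sigma$ to be complex. Equation (1) is a linear system for $\sigma$ whose coefficients are affine in $F$. So the set of $F$ for which it has a nonzero solution is an affine algebraic variety.

Let $F*\sigma$ denote the function $F(X,Y)\sigma(p,p)$ on $\{p(X)=p(Y)=0\}$. Suppose $F*\sigma=0$ and $\sigma\ne0$. Then $F$ vanishes on a dense set of hyperplanes, hence on all of them, and so $F=0$ because $n\ge3$.

By compactness, $\|F*\sigma\|\ge c\|F\|\|\sigma\|$ for some $c>0$, in any fixed norms on these finite-dimensional spaces. Equation (1) then bounds $\|F\|$ by a constant times $\|W_x\|$. A bounded complex affine variety is finite, so $\Sigma_x$ is finite. The assertion about Faraday forms follows from Lemmas 1 and 2.

**Part (2).** The pairs $(W,F)$ for which (1) has a nonzero real solution form a semialgebraic set with finite fibres over the space of tensors $W$. By Nash cell decomposition [BCR], that space is a finite disjoint union of smooth locally closed submanifolds, over each of which the set is a finite disjoint union of smooth graphs.

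Pull this partition back by $x\mapsto W_x$ in a chart. We get finitely many locally closed sets, so the union of their interiors is dense. There $\Sigma$ is a finite disjoint union of smooth sections, and every continuous section agrees locally with one of them. On a smaller dense open set, each section $F$ either is closed near $x$ or has $dF_x\neq0$. Only closed sections can equal $d\alpha$.

Fix a closed section $F$ and a local primitive $\alpha$. By rescaling and the uniqueness in Lemma 1, compatible conformal structures with Faraday form $(n+1)F$ correspond to nondegenerate solutions of (2) with this fixed $\alpha$, modulo constant factors.

The equation is now linear. We prolong it as Eastwood and Matveev [EM] do for $\alpha=0$. Use the conventions $[\nabla_a,\nabla_b]X^c=R_{ab}{}^c{}_dX^d$ and $R_{bd}=R_{ab}{}^a{}_d$, and put
$$\rho=\tfrac1n\tilde\nabla_a\mu^a,\qquad L_b{}^d=R_{be}\sigma^{ed}+R_{ab}{}^d{}_e\sigma^{ae}+F_{ab}\sigma^{ad}.$$
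Contracting (5), and then commuting derivatives on $\mu$, gives
$$\begin{aligned}
\tilde\nabla_a\sigma^{bc}&=\delta_a^b\mu^c+\delta_a^c\mu^b,\\
\tilde\nabla_b\mu^d&=\rho\,\delta_b^d-\tfrac1nL_b{}^d,\\
(n-1)\tilde\nabla_b\rho&=-\tfrac1n\tilde\nabla_dL_b{}^d-R_{be}\mu^e-F_{db}\mu^d .
\end{aligned}\tag{9}$$
In the last line, eliminate $\tilde\nabla\sigma$ using the first. Then (9) reads $(\mathcal D+\alpha)(\sigma,\mu,\rho)=0$, where $\mathcal D$ is a connection on $\mathcal V$ built from $\nabla$ and $F$ alone. Solutions of (2) correspond bijectively to parallel sections of $\mathcal D+\alpha$.

The curvature of this connection is $\Omega=\operatorname{Curv}(\mathcal D)+F\otimes\mathrm{Id}$. Neither $\Omega$ nor its covariant derivatives $\mathcal D^j\Omega$ involve $\alpha$. Define
$$\mathcal K_l=\{s\in\mathcal V:(\mathcal D^j\Omega)s=0\text{ for }0\le j<l\},\qquad \mathcal K^F=\mathcal K_m .$$
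Parallel sections lie in every $\mathcal K_l$.

On a dense open set, $\mathcal K_0,\dots,\mathcal K_{m+1}$ have locally constant rank, and locally $\mathcal K_l=\mathcal K_{l+1}$ for some $l\le m$. By the Leibniz rule, covariant derivatives of sections of $\mathcal K_{l+1}$ lie in $\mathcal K_l$. So this subbundle is parallel, and $\Omega$ vanishes on it. It is therefore spanned by local parallel sections and equals $\mathcal K^F$. This proves (2).

**Part (3).** Two positive definite forms are simultaneously diagonalizable, so (4) gives the same $d\alpha$ for both. If $M$ is simply connected, all positive definite solutions can be rescaled to have one fixed $\alpha$, uniquely up to positive constants. Let $\mathcal S$ be the space of all real solutions $\sigma$ of (2) with that $\alpha$. By (9), $\dim\mathcal S\le m$. ∎

## 6. Proof of Theorem D

### 6.1. A curvature identity

Fix a Weyl connection $D\in[\nabla]$ with $Dg=\beta\otimes g$. Let $\alpha$ be the 1-form of $g^{-1}$ in (2). Let $\sigma'$ be any solution of (2), possibly degenerate, with 1-form $\alpha'$. Use $g$ to identify symmetric tensors with self-adjoint endomorphisms. By (3), $A=\sigma'g$ satisfies
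$$D_XA+\gamma(X)A=X\odot\nu,\qquad\gamma=\alpha'-\alpha, \tag{10}$$
for some vector field $\nu$. Put $\Phi_A=d\gamma$.

**Lemma 6.** Let $A,B$ be two such endomorphisms. If complex vectors $u,w$ satisfy $w\perp u,Au,Bu$, then
$$f(u,w)\,g(Au,Bw)=\Phi_B(Au,u)\,g(Bw,w)-\Phi_A(Bw,w)\,g(Au,u). \tag{11}$$

*Proof.* Write $R^D=R_0-\frac12f\otimes\mathrm{Id}$, so that $R_0(X,Y)$ is skew-adjoint. Put $r(X,Y,U,V)=g(R_0(X,Y)U,V)$ and
$$\kappa(X,Y,U,V)=f(X,U)g(Y,V)+f(Y,V)g(X,U)-f(X,V)g(Y,U)-f(Y,U)g(X,V).$$
By the Bianchi identity, the cyclic sum of $r$ over $X,Y,U$ is $\frac12\sum_{\rm cyc}f(X,Y)g(U,V)$. The cyclic sum of $\kappa$ is $-2\sum_{\rm cyc}f(X,Y)g(U,V)$. So $r+\kappa/4$ is an algebraic curvature tensor, and is symmetric under exchange of the two pairs. Since $\kappa$ is skew under that exchange,
$$2r(X,Y,U,V)-2r(U,V,X,Y)=-\kappa(X,Y,U,V). \tag{12}$$

Differentiating (10) gives
$$[R_0(X,Y),A]+\Phi_A(X,Y)A=Y\odot s(X)-X\odot s(Y)$$
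for some endomorphism $s$. Hence, for $X,Y\perp u$,
$$2r(X,Y,Au,u)=-\Phi_A(X,Y)\,g(Au,u).$$
Apply this with $(X,Y)=(Bw,w)$. Apply its analogue for $B$ and $w$ with $(X,Y)=(Au,u)$. Substitute both in (12), and note that $\kappa(Au,u,Bw,w)=f(u,w)g(Au,Bw)$. ∎

### 6.2. Proof of D(1)

Suppose $f=0$ and $A$ is invertible. By Lemma 1, we must show that $\Phi=\Phi_A$ vanishes. It suffices to work on the dense open set where the complex Jordan type of $A$ is locally constant. There the eigenvalues $\lambda_i$ are smooth and $A$ has smooth local Jordan frames. In such a frame,
$$D_XA=[\omega(X),A]+\sum_id\lambda_i(X)\Pi_i ,$$
where $\omega$ is the connection matrix and the $\Pi_i$ are the spectral projectors.

*Case 1: some eigenvalue $\lambda$ has at least two Jordan blocks.* At a point, decompose $T_{\mathbb C}M$ into $g$-orthogonal Jordan blocks, using the normal form of a complex self-adjoint operator. Let $P$ be the projector onto a $\lambda$-block of size $k$. Multiplying (10) by $P$ and taking traces gives
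$$k\,(d\lambda+\lambda\gamma)^\sharp=2P\nu .$$
So $(d\lambda+\lambda\gamma)^\sharp$ lies in two different blocks and must vanish. Thus $\gamma=-d\lambda/\lambda$ is closed.

*Case 2: each eigenvalue has one Jordan block.* Put $a(u,w)=g(Au,w)$. Choose a complex $u$ with $a(u,u)=0$ and $g(u,u)\ne0$. Such vectors are dense in the irreducible cone $a(u,u)=0$, because $A$ is not scalar.

The plane $\langle u,A^{-1}u\rangle$ is nondegenerate for $a$. Since $n\ge3$, its $a$-orthogonal complement contains a vector $w$ with $a(w,w)\ne0$. This $w$ is $g$-orthogonal to $u$ and $Au$. So (11) with $B=A$ gives $\Phi(Au,u)=0$.

It follows that $\Phi(Au,u)=c\,a(u,u)$ for all $u$ and some scalar $c$. Writing $\Phi(X,Y)=g(\varphi X,Y)$, this says $[\varphi,A]=2cA$. Multiplying by $A^{-1}$ and taking traces gives $c=0$. An operator commuting with the cyclic operator $A$ is a polynomial in $A$, hence self-adjoint. But $\varphi$ is skew-adjoint, so $\varphi=0$. ∎

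### 6.3. Proof of D(2)

Now $g$ is Riemannian, and $\Phi_A=0$ for all elements of $\mathcal S$. Fix a point $x$ with $f_x\ne0$, and write $f(X,Y)=g(\hat fX,Y)$. Let $\mathcal A_x$ be the space of values $A_x$ of elements of $\mathcal S$. It contains the identity.

For $A,B\in\mathcal A_x$, identity (11) says that the product of the linear forms $g(\hat fu,\cdot)$ and $g(BAu,\cdot)$ vanishes on $\langle u,Au,Bu\rangle^\perp$. Therefore
$$BAu\notin\langle u,Au,Bu\rangle\quad\Longrightarrow\quad\hat fu\in\langle u,Au,Bu\rangle . \tag{13}$$

**Step 1: each $A\in\mathcal A_x$ has at most two eigenvalues.** Otherwise $A^2u\notin\langle u,Au\rangle$ for generic $u$. By (13) and continuity, $u\wedge Au\wedge\hat fu=0$ for all $u$. Differentiating at an eigenvector $e$ with eigenvalue $\lambda$ gives
$$e\wedge(A-\lambda)z\wedge\hat fe=0\qquad\text{for all }z .$$
The image of $A-\lambda$ has dimension at least two and is orthogonal to $e$. So $\hat fe\in\mathbb Re$, and $\hat fe=0$ by skewness. Eigenvectors span $T_xM$, so $f_x=0$, a contradiction.

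**Step 2: $\dim\mathcal A_x\ge3$ forces $n=4$ and $\dim\mathcal A_x\le4$.** Suppose the trace-free part $\mathcal A^0$ of $\mathcal A_x$ has dimension at least two. By Step 1, each nonzero element has exactly one positive and one negative eigenvalue, and no other. Their multiplicities are constant on the connected set $\mathcal A^0\setminus\{0\}$ and are exchanged by $A\mapsto-A$.

Hence $n=2k$, both multiplicities equal $k$, and $A^2$ is scalar for every $A\in\mathcal A^0$. By polarization, $\mathcal A^0$ has a basis $P_1,P_2,\dots$ of anticommuting symmetric involutions.

Identify $T_xM$ isometrically with $\mathbb R^2\otimes\mathbb R^k$ so that $1,P_1,P_2$ span the operators $C\otimes1$ with $C$ symmetric. Then $P_2P_1=J\otimes1$, with $J$ a quarter turn. For a tensor $u$ of rank two, the map $C\mapsto(C\otimes1)u$ is injective on all $2\times 2$ matrices. So (13) gives
$$\hat fu=(C_u\otimes1)u\qquad\text{with }C_u\text{ symmetric}.$$

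In particular, $\hat f$ preserves $\mathbb R^2\otimes\Pi$ for every 2-plane $\Pi\subset\mathbb R^k$. If $k\ge3$, intersecting planes shows that it preserves $\mathbb R^2\otimes y$ for every $y$. Then $\hat f=C\otimes1$ for a fixed $C$. This $C$ is both symmetric and skew, a contradiction.

So $k=2$. A symmetric operator anticommuting with $P_1$ and $P_2$ has the form $J\otimes\psi$ with $\psi$ a skew $2\times2$ matrix. These operators form a line, so $\dim\mathcal A^0\le3$.

**Step 3: from $\mathcal A_x$ to $\mathcal S$.** Choose a connected open set on which $f\ne0$ and solutions $A_1,\dots,A_l$ form a basis of $\mathcal A_x$ at every point. There any solution is $\sum c_iA_i$ with smooth functions $c_i$. Equation (10) gives
$$\sum_i dc_i(X)A_i=X\odot\nu'$$
for some vector field $\nu'$.

If $\nu'_x\ne0$, take a nonzero $X\perp\nu'_x$. Then $X\odot\nu'_x\in\mathcal A_x$ has three eigenvalues, contradicting Step 1. So $\nu'=0$ and the $c_i$ are constant. By (9), a solution is determined by its restriction to an open set. Hence $\dim\mathcal S=l$, and Step 2 gives the bounds.

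**Sharpness.** The examples are conformal products in the sense of Belgun–Moroianu [BM].

On $\mathbb R\times\mathbb R^{n-1}$, take $g=dt^2+e^{2ty^1}|dy|^2$ and the Weyl connection with $\beta=2y^1dt$, which is not closed. One computes $D\partial_t=-y^1dt\otimes\partial_t$, and so $D(dt^2)=\beta\otimes dt^2$. Thus $D$ preserves $[g+c\,dt^2]$ for every constant $c>-1$, and $\dim\mathcal S\ge2$.

On $\mathbb R^4=\mathbb C^2$, with coordinates $(z,w)$, take the torsion-free connection
$$D_XY=X(Y)+(-wX^1Y^1,\ zX^2Y^2).$$
The complex frame $e_1=(1,0)$, $e_2=(0,e^{-zw})$ satisfies $De_j=-w\,dz\otimes e_j$. Every Hermitian metric with constant coefficients in this frame therefore satisfies $Dg=2\operatorname{Re}(w\,dz)\otimes g$. This 1-form is not closed, and the inverses of these metrics span a space of dimension four. ∎

## References

- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998, Chapters 2 and 9.
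- [BM] F. Belgun, A. Moroianu, Weyl-parallel forms, conformal products and Einstein–Weyl manifolds, *Asian J. Math.* 15 (2011), 499–520.
- [C] E. Calabi, Linear systems of real quadratic forms, *Proc. Amer. Math. Soc.* 15 (1964), 844–846.
- [DE] M. Dunajski, M. Eastwood, Metrisability of three-dimensional path geometries, arXiv:1408.2170.
- [EM] M. Eastwood, V. Matveev, Metric connections in projective differential geometry, *IMA Vol. Math. Appl.* 144 (2008), 339–350.
- [GNS] P. Gilkey, S. Nikčević, U. Simon, Curvature properties of Weyl geometries, arXiv:1008.4278.
- [L] C. LeBrun, Twistor CR manifolds and three-dimensional conformal geometry, *Trans. Amer. Math. Soc.* 284 (1984), 601–616.
- [LM] C. LeBrun, L. Mason, Zoll manifolds and complex surfaces, *J. Differential Geom.* 61 (2002), 453–535.
- [Ma] O. Makhmali, Weyl metrizability of 3-dimensional projective structures and CR submanifolds, arXiv:2501.07460.
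- [Me1] T. Mettler, Weyl metrisability of two-dimensional projective structures, arXiv:0910.2618.
- [Me2] T. Mettler, Prescribing geodesics and a variational problem for Riemannian metrics, arXiv:2605.10308.
- [MS] V. Matveev, E. Scholz, Light cone and Weyl compatibility of conformal and projective structures, arXiv:2001.01494.
- [R] H. Rossi, LeBrun's nonrealizability theorem in higher dimensions, *Duke Math. J.* 52 (1985), 457–474.
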